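\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\BB}{\mathbb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\ver}{\operatorname{ver}}

\begin{document}

\title{\bf The Fishnet Diagrams and Conformal Four-Point \\ Integrals in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ladder diagrams form the first row of a two-parameter family of conformal
four-point diagrams, the $M \times N$ fishnets. Basso and Dixon found a formula
for the fishnet integrals in dimension four, and an analogue is known in
dimension two. In this article we evaluate them in every dimension $D \ge 3$,
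for all $M$ and $N$, with propagator weights depending on $2(M+N)$ parameters.
The answer is a finite sum of explicit hypergeometric series. When $D$ is even,
the fishnet built from harmonic propagators is obtained by applying a
differential operator, independent of $M$, to a product of $N$ four-dimensional
ladder functions. In particular, it is expressed through classical polylogarithms.

The proof rests on a family of ``magic identities'' and a difference equation.
It does not use separation of variables or any assumption from physics.
\end{abstract}

\section{Introduction}

Very few Feynman integrals are known for an arbitrary number of loops. The basic
examples are the ladder integrals, which Usyukina and Davydychev expressed
through polylogarithms \cite{UD}. They satisfy the ``magic identities'' of
\cite{DHSS}, and Libine interpreted them as equivariant operators for the
conformal group $U(2,2)$ \cite{L1, L2}. It is natural to ask how far the class of
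conformal diagrams that can be understood completely extends beyond the ladders.

The next family consists of the fishnets. One takes an $M \times N$ piece of the
square lattice and joins all edges leaving each of its four sides to one external
point; the ladders are the case $N=1$. In dimension $D=4$, Basso and Dixon
\cite{BD} discovered that the resulting $MN$-loop integral is a determinant of
ladder integrals. This was derived in \cite{DO, BDKKZ} by separation of
variables. A determinant formula for $D=2$ is given in \cite{DKO}, and
alternating weights in these two dimensions are treated in \cite{AFKO}.

Fishnets are conformal in every dimension \cite{Z, KO1}, and the ladders are known
in every dimension \cite{I, LS}. For the remaining fishnets the closest work is
that of Derkachov, Ferrando and Olivucci \cite{DFO}. They construct eigenvectors
of the operator that adds a row, and write the integral in terms of the values of
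these eigenvectors at coinciding points. They point out that these values are
complicated already for $N=2$ and leave their simplification open.
Borinsky and Schnetz \cite[Section 15]{BS} also raise the question of whether the
Basso--Dixon formula can be generalized.

In this paper we evaluate the fishnet integrals for all $D \ge 3$, $M$ and $N$.
We allow the general weights attached to the rapidity lines of the lattice
\cite{Z, KO2}, and prove that the integral is a sum of $\binom{M+N}{N}$ explicit
hypergeometric series (Theorem \ref{main-thm}). For even $D=2\lambda+2$ the series
can be summed. Let the vertical propagators be the harmonic functions
$|w-w'|^{-2\lambda}$ and the horizontal ones be $|w-w'|^{-2}$. Then the integral is
$$
I_{M,N}(z) = \frac{(-1)^{\binom N2}}
{N!\,\Gamma(\lambda)^{N(M+N)} (z-\bar z)^{N\lambda}} \,
\Delta(\theta,\bar\theta)\, \psi(\theta,\bar\theta;\bar z/z)
\prod_{j=1}^N {\cal L}_{M+N}(z_j) \bigg|_{z_1=\dots=z_N=z}
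$$
(Theorem \ref{even-thm}). Here $\theta_j=z_j\partial_{z_j}$,
$\bar\theta_j=\bar z_j\partial_{\bar z_j}$, $\Delta$ is the Vandermonde polynomial
in $2N$ variables, and
\begin{equation} \label{Ln}
{\cal L}_n(z)=\sum_{k=0}^{n-1} \binom{n-1+k}{k}
\frac{(-\log z\bar z)^{n-1-k}}{(n-1-k)!}
\bigl( \Li_{n+k}(z)+\Li_{n+k}(\bar z) \bigr).
\end{equation}
The function $(\theta-\bar\theta){\cal L}_n/(z-\bar z)$ is the four-dimensional
ladder integral with $n-1$ loops. The polynomial $\psi$ depends only on $N$ and
$\lambda$, and equals $1$ when $D=4$. It is characterized by conditions of the
kind that Chalykh and Veselov \cite{CV} use to define Baker--Akhiezer functions.

We work with the Euclidean metric. For odd $D$, the integral with homogeneous
weights is obtained as a limit of our series. We do not claim that it is
polylogarithmic, or that the answer is a single determinant when $D \ge 6$.

Section \ref{prelim} collects the classical tools. In Section
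\ref{integral-section} we prove that the normalized integral is symmetric in two
sets of parameters and satisfies a difference equation. In Section
\ref{series-section} we introduce the series and show that it has the same
properties. Section \ref{main-section} identifies the two by induction on $M+N$
and Carlson's theorem. Section \ref{even-section} treats even dimensions.

\section{Preliminaries} \label{prelim}

We fix an integer $D \ge 3$ and set
$$
h=D/2, \qquad \lambda=h-1, \qquad A(a)=\Gamma(h-a)/\Gamma(a).
$$
Then $A(h-a)=1/A(a)$ and $A(a-1)=(h-a)(a-1)A(a)$. We write $dw$ for the Lebesgue
measure on $\BB R^D$ divided by $\pi^h$, and $\BB N=\{0,1,2,\dots\}$. For a tuple
$\xi$, let $[\xi]$ be the sum of its entries and
$\Delta(\xi)=\prod_{i<j}(\xi_i-\xi_j)$. Finally, $(a)_k=\Gamma(a+k)/\Gamma(a)$.
An edge $e$ of length $|e|$ and weight $a_e$ stands for the factor $|e|^{-2a_e}$.

\subsection{Two Integral Identities}

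The Fourier transform gives the chain rule. If $c=a+b-h$ and $f(u)$ is $1$ or a
linear function, of degree $l=0$ or $1$, then
\begin{equation} \label{chain}
\int \frac{f(u)\,du}{|u|^{2a}|u-u'|^{2b}}
= \frac{A(a)A(b)}{A(c)} \Bigl(\frac{h-a}{h-c}\Bigr)^{l} \frac{f(u')}{|u'|^{2c}}
\end{equation}
whenever the integral converges.

For $0<a_i<h$ with $a_1+\dots+a_4=D$, let
$B(a)=\int \prod_{i=1}^4 \Gamma(a_i)|w-x_i|^{-2a_i}\,dw$. We use Symanzik's
star-star relation
\begin{equation} \label{star}
B(a_1,a_2,a_3,a_4)=
\frac{B(h-a_2,\,h-a_1,\,h-a_4,\,h-a_3)}
{|x_1-x_2|^{2(a_1+a_2-h)}\,|x_3-x_4|^{2(a_3+a_4-h)}}.
\end{equation}
It follows by interchanging $\delta_{12}$ and $\delta_{34}$ in the Mellin--Barnes
integral of $\prod_{i<j}\Gamma(\delta_{ij})|x_i-x_j|^{-2\delta_{ij}}$ over
$\sum_j\delta_{ij}=a_i$ that represents $B$ \cite{Sy}. If one point is at
infinity, the factors containing it are omitted.

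\subsection{Power Counting}

Consider a graph with weights $a_e \ge 0$ whose internal vertices range over the
sphere $S^D$ with the chordal distance. Let the external vertices be divided into
groups that stay a fixed distance apart. A {\em cluster} $C$ is a non-empty set
$S$ of internal vertices together with at most one group. Its rank is $|S|$ if it
contains a group and $|S|-1$ otherwise. Put
$\omega(C)=h \operatorname{rank}(C)-\sum_{e \subset C}a_e$. The following is a
standard form of power counting.

\begin{lem} \label{counting}
If $\omega(C)>0$ for all clusters of positive rank, then the integral of
$\prod_e|e|^{-2a_e}$ is bounded uniformly in the external vertices. If the
inequality fails only for one cluster $C_0$, whose group is a single point, the
same holds over any region where the diameter of $C_0$ is bounded below.
\end{lem}

\begin{proof}
Treat each group as one vertex and join two vertices if their distance is less
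than $r$. For $r \le r_0$ with $r_0$ small, every component containing an internal
vertex is a cluster other than $C_0$. Let $T$ be a minimal spanning forest for
$r=r_0$. For some $\epsilon>0$, the total weight of the edges shorter than $r$ is
at most $h-\epsilon$ times the number of edges of $T$ shorter than $r$.
Integrating against $dr/r$ gives
$\prod_e|e|^{-2a_e} \le {\rm const}\cdot\prod_{f \in T}|f|^{-2(h-\epsilon)}$.
There are finitely many forests, and each such product has a bounded integral.
\end{proof}

\subsection{Theorems of Kajihara and Carlson}

For $\alpha,\beta \in \BB C^L$ and $X \subset \{1,\dots,L\}$, define a power series
$$
H_X(\alpha,\beta;u)=\sum_{\gamma \in \BB N^X} u^{[\gamma]}
\frac{\Delta(\alpha_X+\gamma)}{\Delta(\alpha_X)}
\prod_{i \in X}\prod_{k=1}^L
\frac{(\alpha_i-\beta_k)_{\gamma_i}}{(1+\alpha_i-\alpha_k)_{\gamma_i}}.
$$

\begin{thm}[Kajihara's Euler transformation \cite{K}, limit $q \to 1$] \label{Kaj}
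If no two $\alpha_i$ differ by an integer, then
$$
H_X(\alpha,\beta;u)=(1-u)^{|X^c|-[\alpha]+[\beta]}\,H_{X^c}(-\alpha,-1-\beta;u).
$$
\end{thm}

\begin{thm}[Carlson, see Section 5.8 of \cite{T}] \label{Carlson}
Let $f$ be holomorphic for $\re s \le 0$, with $|f(s)| \le Ce^{C|s|}$ there and
$|f(s)| \le Ce^{c|s|}$ on the imaginary axis for some $c<\pi$. If $f$ vanishes on
a progression $s_0-\BB N$, then $f=0$.
\end{thm}

\section{The Fishnet Integrals and Their Properties} \label{integral-section}

\subsection{Fishnet Integrals}

Let $n=M+N$ and $p,q \in \BB C^n$. The internal vertices are $w_{ij} \in \BB R^D$,
with rows $1 \le i \le M$ counted from the south and columns $1 \le j \le N$
counted from the west. The external points are
$$
w_{0,j}=x_S, \qquad w_{M+1,j}=x_N, \qquad w_{i,0}=x_W, \qquad w_{i,N+1}=x_E.
$$
Each edge has a label $(c,k)$ and a weight:
\begin{center}
\begin{tabular}{lll}
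edge & label $(c,k)$ & weight \\ \hline
vertical, $w_{i-1,j}\,w_{ij}$ & $(M+1+j-i,\ i+j-1)$ & $p_c-q_k$ \\
horizontal, $w_{i,j-1}\,w_{ij}$ & $(M+j-i,\ i+j-1)$ & $h-p_c+q_k$
\end{tabular}
\end{center}
Thus, with $c=M+j-i$ and $k=i+j-1$, the south, east, north and west edges at
$w_{ij}$ have weights
\begin{equation} \label{vertex}
p_{c+1}-q_k, \qquad h-p_{c+1}+q_{k+1}, \qquad p_c-q_{k+1}, \qquad h-p_c+q_k.
\end{equation}
They add up to $D$, so the integral is conformally covariant. We may therefore put
$x_W=0$, $x_S=x$, $x_N=y$ with $|y|=1$, and $x_E=\infty$, omitting the edges to
$x_E$. Define $z \in \BB C$, up to conjugation, by $|z|=|x|$ and $|1-z|=|x-y|$.
The {\em fishnet integral} is
$$
I_{M,N}(p,q;z)=\int \prod_e |e|^{-2a_e} \prod_{i,j}dw_{ij}, \qquad z \ne 0,1.
$$
Setting $\sigma=[p]-[q]$, we have $I_{0,N}=|1-z|^{-2\sigma}$ and $I_{M,0}=1$.

We call $(p,q)$ {\em homogeneous} if all $p_c=\delta$ and all $q_k=0$, with
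$0<\re\delta<h$. By covariance the integral can be moved to $S^D$, up to factors
depending only on the external points. For a set $S$ of internal vertices, let
$\hor(S)$ and $\ver(S)$ count its maximal horizontal and vertical runs. At a real
homogeneous point, counting edges gives
\begin{equation} \label{omega}
\omega \ge
\begin{cases}
(h-\delta)\hor(S) & \text{for $S$ with $x_S$ or $x_N$;} \\
\delta\ver(S) & \text{for $S$ with $x_W$ or $x_E$;} \\
\delta\ver(S)+(h-\delta)\hor(S)-h & \text{for $S$ alone.}
\end{cases}
\end{equation}
The last quantity is positive if $|S| \ge 2$. By Lemma \ref{counting}, the
integral converges absolutely near every homogeneous point.

Let ${\cal V}$ consist of the labels of the vertical edges together with all pairs
$(c,k) \in \{1,\dots,n\}^2$ with $|c-k|>M$. The other pairs are the labels of the
horizontal edges and the pairs with $|c+k-n-1|>N$. The {\em normalized integral} is
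\begin{equation} \label{Phi}
\Phi_{M,N}={\cal N}_{M,N}\,I_{M,N}, \qquad
{\cal N}_{M,N}=|z|^{2(p_{M+1}+\dots+p_n)}\prod_{(c,k) \in {\cal V}}A(p_c-q_k)^{-1}.
\end{equation}

\subsection{Meromorphic Continuation}

\begin{lem} \label{continuation}
Let $M,N \ge 1$.
\begin{enumerate}
\item $I_{M,N}$ extends to a meromorphic function of $(p,q) \in \BB C^{2n}$, real
analytic in $z \ne 0,1$. Its poles lie on a locally finite family of affine
hyperplanes independent of $z$.
\item Fix $z$, and fix all parameters except $q_1$ near a homogeneous point. There
is a finite union of arithmetic progressions with rational steps such that, for
each $\epsilon>0$, $|I_{M,N}| \le Ce^{C|q_1|}$ at distance $\ge\epsilon$ from it.
\item No polar hyperplane has an equation involving both $q_1$ and $q_n$, or both
$p_1$ and $p_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Give each edge not ending at $x_E$ a Schwinger parameter $\alpha_e$, and let
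$a=\sum a_e-hMN$, the sum being over these edges. At a homogeneous point
$a=N\delta$. Gaussian integration gives (cf.\ \cite{GPS})
$$
I_{M,N}=\frac{\Gamma(a)}{\prod\Gamma(a_e)}\int
\frac{\prod\alpha_e^{a_e-1}\,d\alpha}
{U^{h-a}\,(U_0+|z|^2U_1+|1-z|^2U_2)^a},
$$
where the integral is over the positive part of projective space and $U,U_i$ are
polynomials with non-negative coefficients. Subdivide the normal fan of the Newton
polytope of $U(U_0+U_1+U_2)$ into unimodular cones. The corresponding monomial
substitutions turn the integral into a finite sum of integrals
$$
\int_{[0,1]^m}\prod_i\tau_i^{b_i-1}\,\varphi(\tau)\,d\tau.
$$
Here the $b_i$ are affine functions of $(p,q)$ with integer slopes, and $\varphi$
is a product of powers of polynomials that are positive on the closed cube. For
each non-constant $b_i$, replace $\int_0^1$ by
$\int_r^1+(e^{2\pi ib_i}-1)^{-1}\oint_{|\tau_i|=r}$ with $r$ small. This proves 1.

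The parameter $q_1$ enters only two weights, and their sum is constant. Hence $a$
and $\varphi$ do not depend on $q_1$, and $1/\prod\Gamma(a_e)$ has exponential type
in $q_1$. Making the above replacement only for those $b_i$ that depend on $q_1$,
we get 2.

For 3, regard all weights as independent and use a fine partition of unity on
$(S^D)^{MN}$. On each piece the vertices fall into mutually separated clusters,
each containing at most one external point. The integrand is a smooth function,
entire in the weights, times the tensor product over the clusters $C$ of the
distributions $\prod_{e \subset C}|e|^{-2a_e}$. By Atiyah's theorem \cite{At}, a
product of complex powers of non-negative analytic functions is a meromorphic
family of distributions with poles on affine hyperplanes. So each polar hyperplane
involves only the weights inside one cluster. Now $q_1$ enters only edges ending
at $x_S$ or $x_W$, while $q_n$ enters only edges ending at $x_N$ or $x_E$.
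Similarly, $p_1$ enters only edges at $x_W,x_N$, and $p_n$ only edges at $x_S,x_E$.
\end{proof}

\subsection{Magic Identities}

\begin{prop} \label{symmetry}
$\Phi_{M,N}$ is symmetric in $p_1,\dots,p_n$ and in $q_1,\dots,q_n$.
\end{prop}

\begin{proof}
We may assume $M,N \ge 1$ and take real parameters near a homogeneous point. Let
$$
\Pi=\prod_{(c,k) \in {\cal V}}\Gamma(p_c-q_k)
\prod_{(c,k) \notin {\cal V}}\Gamma(h-p_c+q_k).
$$
It differs from $\prod_{\cal V}A(p_c-q_k)^{-1}$ by a symmetric factor, so we can
work with $\Pi\,I_{M,N}$.

Fix $k$ and apply (\ref{star}) at each of the pairwise non-adjacent vertices with
$i+j-1=k$, pairing south with east and north with west. By (\ref{vertex}), this
interchanges $q_k$ and $q_{k+1}$ in the adjacent weights and in their Gamma
factors. It also creates an edge of weight $q_{k+1}-q_k$ between the south and
east neighbors, and an edge of the opposite weight between the north and west
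neighbors. The new edges of consecutive vertices cancel, and one new edge remains
at each end of the antidiagonal.

Consider the northwest end. If $k<M$, the new edge is parallel to the edge from
$x_W$ to $w_{k+1,1}$ and changes its weight from $h-p_{M-k}+q_{k+1}$ to
$h-p_{M-k}+q_k$. If $k>M$, it is parallel to the edge from $w_{M,k-M}$ to $x_N$
and changes its weight from $p_{k-M}-q_k$ to $p_{k-M}-q_{k+1}$. If $k=M$, it joins
$x_W$ to $x_N$ and has length $1$. The southeast end is analogous; for $k=N$ the
new edge joins $x_S$ to $x_E$ and is omitted. So $q_k$ and $q_{k+1}$ have been
interchanged in all weights. For each $c$ that does not occur at the vertices we
used, the pairs $(c,k)$ and $(c,k+1)$ are both in ${\cal V}$ or both outside it.
Hence the remaining factors of $\Pi$ are invariant.

The mirror image of this argument, along the diagonal $M+j-i=c$, interchanges
$p_c$ and $p_{c+1}$. The only difference is that for $c=M$ a new edge joins $x_S$
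to $x_W$ and contributes $|z|^{-2(p_{M+1}-p_M)}$. This is compensated by the power
of $|z|$ in (\ref{Phi}).
\end{proof}

\begin{cor} \label{poles}
Every polar hyperplane of $\Phi_{M,N}$ has the form $p_c-q_k={\rm const}$.
\end{cor}

\begin{proof}
If one involved two of the $q$'s, then by symmetry another would involve $q_1$ and
$q_n$. This is impossible by Lemma \ref{continuation} and (\ref{Phi}). The same
holds for the $p$'s. Finally, the polar set is invariant under adding a common
constant to all $p_c$ and $q_k$.
\end{proof}

Put $p^*_{n+1-c}=-p_c$ and $q^*_k=-h-q_k$.

\begin{lem} \label{reflection}
We have $\Phi_{N,M}(p^*,q^*;z)=\chi\cdot\Phi_{M,N}(p,q;z)$, where
$$
\chi=|z|^{-2[p]}\,|1-z|^{2(\sigma-Mh)}\prod_{c,k=1}^nA(p_c-q_k).
$$
\end{lem}

\begin{proof}
Transposing the lattice identifies $I_{N,M}(p^*,q^*)$ with the original integral at
$(x_S,x_W,x_N,x_E)=(0,x,\infty,y)$. An inversion centered at $y$ with squared
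radius $|x-y|$, followed by an isometry, takes $(x,0,y,\infty)$ to these points.
Let $d_S,d_W,d_N,d_E$ be the total weights at the external points. By covariance
the integral is multiplied by $|x-y|^{d_S+d_N-d_W-d_E}=|1-z|^{2(\sigma-Mh)}$.
Under $c \mapsto n+1-c$, the set ${\cal V}$ of the transposed graph becomes the
complement of ${\cal V}$. This accounts for the rest of $\chi$.
\end{proof}

\subsection{Removing a Row}

Write $\deg=z\partial_z+\bar z\partial_{\bar z}$.

\begin{prop} \label{row}
Let $M,N \ge 1$ and $\Phi'=\Phi_{M-1,N}(p_1,\dots,p_{n-1},q_2,\dots,q_n;z)$. The
hyperplanes $p_n-q_1=h$ and $p_n-q_1=h+1$ are not polar for $\Phi_{M,N}$, and
\begin{align}
\Phi_{M,N}\big|_{p_n=q_1+h} &= \Phi', \label{res0} \\
\Phi_{M,N}\big|_{p_n=v+h,\ q_1=v-1} &=
(-1)^N\bigl(v^{2N}\Phi'+v^{2N-1}(N\lambda-\deg)\Phi'+\cdots\bigr), \label{res1}
\end{align}
where the dots stand for a polynomial in $v$ of degree at most $2N-2$.
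\end{prop}

\begin{proof}
Choose $0<\delta<h-1$. Let $q_1=-r_1$ and $p_n=\delta+r_2$ with
$0 \le r_1,r_2<h-\delta$, and let the other parameters be real and close to their
homogeneous values. Write $w_j=w_{1j}=x+u_j$ for the bottom row. Then
$I_{M,N}=\int W(u)\Psi(u)\,du$, where
$$
W=\prod_{j=1}^N|u_j|^{-2(p_{M+j}-q_j)}\prod_{k=1}^{N-1}|u_k-u_{k+1}|^{-2b_k},
\qquad \Psi=|w_1|^{-2\beta}\,G(w_1,\dots,w_N).
$$
Here $b_k=h-p_{M+k}+q_{k+1}$, $\beta=h-p_M+q_1$, and $G$ is the integral over the
other rows. It is independent of $p_n$ and $q_1$, and $G(x,\dots,x)=I_{M-1,N}$.

{\em Step 1: location of the singularity.} The function $G$ is $C^2$ near
$(x,\dots,x)$. Indeed, a derivative of order at most two of its integrand is
dominated by the integrand with the weights at the $w_j$ raised by at most $1$ in
total. Since $h-\delta>1$, Lemma \ref{counting} and (\ref{omega}) apply with
$w_1,\dots,w_N$ as one group, even if the weights are raised slightly more. So
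these derivatives are uniformly integrable.

The shifts $r_1,r_2$ increase only the weights of the edges from $x$ to $w_1$ and
$w_N$. By (\ref{omega}), all clusters of the fishnet keep $\omega>0$, except
possibly the whole bottom row together with $x$. For this cluster
$$
\omega=h-p_n+q_1,
$$
and our range of parameters includes $\omega=0$ and $\omega=-1$. By Lemma
\ref{counting}, the integral over $|u|>\epsilon$ is holomorphic in this range.

For $|u|<\epsilon$, expand $\Psi$ to second order at $u=0$. The remainder is
$o(|u|^2)$, so its integral is holomorphic for $\re\omega>-1$ and is
$o(1/(\omega+1))$ as $\omega \downarrow -1$. By rotation invariance the linear
term drops out, and the quadratic term may be replaced by
$$
\frac1{2D}\sum_{i,j}(u_i\cdot u_j)\,(\partial_i\cdot\partial_j\Psi)(0).
$$
By homogeneity, the constant and quadratic terms give simple poles at $\omega=0$
and $\omega=-1$. Their residues are convergent integrals over the space of rays,
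which we may compute on the slice $|u_N|=1$. Thus we integrate
$u_1,\dots,u_{N-1}$ in turn by (\ref{chain}) and take the residue in $u_N$.

{\em Step 2: the first pole.} Put $a_k=p_{M+k}-q_1$ and $c_k=q_{k+1}-q_1$.
Comparing the sets ${\cal V}$ of the two graphs, we find
$$
{\cal N}_{M,N}={\cal N}_{M-1,N}\,\frac{|x|^{2(\beta-\omega)}}{A(h-\omega)}
\prod_{k=1}^{N-1}\frac{A(c_k+\omega)}{A(a_k)A(b_k)}.
$$
For the constant term, the $k$-th integration gives $A(a_k)A(b_k)/A(c_k)$. The
last one gives $1/(\Gamma(h)\omega)$ up to regular terms, as does $A(h-\omega)$.
This proves (\ref{res0}).

{\em Step 3: the second pole.} Insert $u_i\cdot u_j$ with $i \le j$. The
integrations with $k<i$ are unchanged. Those with $i \le k<j$ have $l=1$. In those
with $k \ge j$, both $a_k$ and $c_k$ are lowered by $1$. The last integration,
divided by $A(h-\omega)$, tends to $-h$. Therefore, on $\omega=-1$,
$$
\Phi_{M,N}=-\tfrac14\,{\cal N}_{M-1,N}\,|x|^{2\beta+2}
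\sum_{i,j}\gamma_{ij}\,(\partial_i\cdot\partial_j\Psi)(0),
$$
where $\gamma_{ji}=\gamma_{ij}$ and, for $i \le j$,
$$
\gamma_{ij}=\prod_{k<i}(h-c_k)(c_k-1)\prod_{i \le k<j}(h-a_k)(c_k-1)
\prod_{j \le k<N}(h-a_k)(a_k-1).
$$
With $q_1=v-1$, each $\gamma_{ij}$ is a polynomial in $v$ with leading term
$(-v^2)^{N-1}$, and $\beta=v+\lambda-p_M$. The above sum, multiplied by
$|x|^{2\beta+2}$, equals
$$
4\gamma_{11}\beta(\beta-\lambda)G-4\beta\sum_j\gamma_{1j}\,x\cdot\partial_jG
+|x|^2\sum_{i,j}\gamma_{ij}\,\partial_i\cdot\partial_jG.
$$
Hence, up to a polynomial of degree at most $2N-2$,
$$
\Phi_{M,N}=(-1)^N{\cal N}_{M-1,N}
\Bigl(\prod_{c=M}^{n-1}(v+\lambda-p_c)(v-p_c)-v^{2N-1}\deg\Bigr)I_{M-1,N}.
$$
Since ${\cal N}_{M-1,N}$ has degree $2(p_M+\dots+p_{n-1})$, this is (\ref{res1}).
Both limits are finite on open sets of real points of the hyperplanes. So the
hyperplanes are not polar, and the formulas hold identically.
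\end{proof}

\subsection{The Difference Equation}

Let $T_k$ denote the shift $q_k \mapsto q_k-1$.

\begin{prop} \label{difference}
Let $M \ge N \ge 1$. Then $\Phi=\Phi_{M,N}$ satisfies
\begin{equation} \label{diff}
\sum_{k=1}^{2N}\frac{T_k\Phi}{\prod_{m \le 2N,\ m \ne k}(q_k-q_m)}
=(-1)^N(q_1+\dots+q_{2N}+N\lambda-\deg)\,\Phi,
\end{equation}
and it is holomorphic wherever all $\re(p_c-q_k)>0$.
\end{prop}

\begin{proof}
Apply (\ref{res1}) to $\Phi_{M+1,N}$ with the additional parameters $v+h$ and
$v-1$. We get a polynomial
$$
P(v)=(-1)^N\bigl(v^{2N}\Phi+v^{2N-1}(N\lambda-\deg)\Phi+\cdots\bigr).
$$
At $v=q_k$ the additional $p$-parameter is $q_k+h$. By Proposition \ref{symmetry}
and (\ref{res0}) it cancels against $q_k$, and $q_k-1$ remains. Thus
$P(q_k)=T_k\Phi$. This restriction is legitimate, since by Corollary \ref{poles}
and Proposition \ref{row} no polar hyperplane contains the locus in question.
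The divided difference of $P$ at $q_1,\dots,q_{2N}$ gives (\ref{diff}).

Suppose that $p_c-q_1=\gamma$ is polar for $\Phi$. Then $p_c-q_1=\gamma-1$ is
polar for $T_1\Phi$. By (\ref{diff}) it is polar for $\Phi$ or for some
$T_k\Phi$ with $k \ne 1$, hence for $\Phi$. No hyperplane with $0<\re\gamma<h$ is
polar, because it contains a homogeneous point. As $h>1$, none with $\re\gamma>0$
is polar. Symmetry and Corollary \ref{poles} finish the proof.
\end{proof}

\section{The Hypergeometric Series and Its Properties} \label{series-section}

For an $N$-element subset $J \subset \{1,\dots,n\}$, define
\begin{multline} \label{S}
{\cal S}_J=\sum_{\mu \in \BB N^J}\sum_{\nu \in \BB N^{J^c}}z^{[\mu]}\,\bar z^{[\nu]}\,
\frac{\Delta(p_J+\mu)}{\Delta(p_J)}\,\frac{\Delta(p_{J^c}-\nu)}{\Delta(p_{J^c})}
\prod_{j \in J}\prod_{m \notin J}
\frac{(1+p_j-p_m)_{\mu_j+\nu_m}}{(h+p_j-p_m)_{\mu_j+\nu_m}} \\
\times\prod_{k=1}^n\Biggl(\,\prod_{j \in J}\frac{(p_j-q_k)_{\mu_j}}{(1+p_j-p_k)_{\mu_j}}
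\prod_{m \notin J}\frac{(h+q_k-p_m)_{\nu_m}}{(1+p_k-p_m)_{\nu_m}}\Biggr)
\end{multline}
and
\begin{equation} \label{F}
{\cal F}_{M,N}=(1-\bar z)^{Mh-\sigma}\sum_{|J|=N}
\frac{|z|^{2[p_J]}\,{\cal S}_J}
{\prod_{j \in J}\Bigl(\prod_{k=1}^nA(p_j-q_k)\prod_{m \notin J}A(p_m-p_j)\Bigr)}.
\end{equation}
The coefficients in (\ref{S}) grow at most polynomially, so the series converges
for $|z|<1$ and is meromorphic in $(p,q)$. It is holomorphic when the $p_c$ have
distinct imaginary parts.

We need a second form of ${\cal F}_{M,N}$. Let
$g(s)=\Gamma(s+\lambda)/(\Gamma(\lambda)\Gamma(s+1))$. For $N$-tuples
$\xi,\xi',\eta$, put
$$
R(\eta)=\frac{\prod_{i,j}g(\xi_j-\eta_i)\,g(\eta_i-\xi'_j-\lambda)}
{\prod_{i \ne j}g(\eta_i-\eta_j)}.
$$
For numbers $\xi=p_j+\kappa$ and $\xi'=p_j-\lambda+\kappa'$, put
$$
\rho_j(\xi,\xi')=\frac1{\Gamma(h)\prod_kA(p_j-q_k)\prod_{m \ne j}A(p_m-p_j)}
\prod_{k=1}^n\frac{(p_j-q_k)_\kappa\,(p_j-\lambda-q_k)_{\kappa'}}
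{(h+p_j-p_k)_\kappa\,(1+p_j-p_k)_{\kappa'}}.
$$

\begin{lem} \label{spectral}
For generic $p$, term by term in $z$ and $\bar z$,
\begin{multline} \label{spec}
{\cal F}_{M,N}=(-1)^{\binom N2}\Gamma(\lambda)^{N^2}\sum_{|J|=N}\sum_{\xi,\xi'}
\Delta(\xi,\xi')\prod_{j \in J}\rho_j(\xi_j,\xi'_j) \\
\times\sum_\eta R(\eta)\,z^{[\eta]}\,\bar z^{[\xi]+[\xi']+N\lambda-[\eta]}.
\end{multline}
Here $\xi_j=p_j+\kappa_j$, $\eta_j=p_j+\mu_j$ and $\xi'_j=p_j-\lambda+\kappa'_j$ for
$j \in J$, and the sums are over integers
$0 \le \kappa'_j \le \mu_j \le \kappa_j$.
\end{lem}

\begin{proof}
Each term is continuous in $\lambda>0$, so we may let $\lambda$ be a generic real
number, with $h=\lambda+1$. Fix $J$ and $\mu$. Apply Theorem \ref{Kaj} with
$L=n+N$,
$$
\alpha=(p_1-\lambda,\dots,p_n-\lambda,\ \eta), \qquad
\beta=(q_1,\dots,q_n,\ \eta-\lambda),
$$
and with $X^c$ indexing the entries $p_m-\lambda$, $m \notin J$. The exponent of
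$1-u$ is $Mh-\sigma$. For $d=p_j-p_m$ we have
$$
\frac{(1+d)_{\mu_j+\nu_m}}{(1+d)_{\mu_j}(h+d)_{\mu_j+\nu_m}}
=\frac1{(h+d)_{\mu_j}}\cdot\frac{(1+\eta_j-p_m)_{\nu_m}}{(h+\eta_j-p_m)_{\nu_m}}.
$$
So the sum over $\nu$ in (\ref{S}) is a multiple of
$H_{X^c}(-\alpha,-1-\beta;\bar z)$, and
\begin{multline*}
(1-\bar z)^{Mh-\sigma}{\cal S}_J=\sum_\mu z^{[\mu]}\,H_X(\alpha,\beta;\bar z)\,
\frac{\Delta(\eta)}{\Delta(p_J)} \\
\times\prod_{j \in J}\prod_{k=1}^n\frac{(p_j-q_k)_{\mu_j}}{(h+p_j-p_k)_{\mu_j}}
\prod_{i,j \in J}\frac{(\eta_j-p_i+\lambda)\,g(\eta_j-p_i)}{(p_j-p_i+\lambda)\,g(p_j-p_i)}.
\end{multline*}
The summation indices of $H_X$ are $\kappa_j-\mu_j$ and $\kappa'_j$. Its terms
contain $(-\mu_j)_{\kappa'_j}$, so only $\kappa'_j \le \mu_j$ contribute. The
Pochhammer symbols coming from the first $n$ entries of $\alpha,\beta$ complete
those in $\prod_j\rho_j$. The remaining factors of a term of $H_X$ are a power of
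$\bar z$ and
$$
\frac{\Delta(\xi,\xi')}{\Delta(\eta)\Delta(p_J)\prod_{i,j}(\eta_j-p_i+\lambda)}
\prod_{i,j \in J}\frac{g(\xi_j-\eta_i)}{g(\eta_j-\eta_i)}\cdot
\frac{g(\eta_i-\xi'_j-\lambda)}{g(\eta_i-p_j)}.
$$
After cancellation we obtain (\ref{spec}), since $g(0)=1$ and
$$
\Delta(p_J)^2\prod_{i,j \in J}(p_j-p_i+\lambda)\,g(p_j-p_i)
=(-1)^{\binom N2}\frac{\Gamma(h)^N}{\Gamma(\lambda)^{N^2}}\prod_{i \ne j}A(p_i-p_j).
\qedhere
$$
\end{proof}

\begin{prop} \label{series}
The function ${\cal F}_{M,N}$ is symmetric in $p$ and in $q$, and
${\cal F}_{M,0}=1$. It satisfies (\ref{res0}) and, for $M \ge N \ge 1$, equation
(\ref{diff}). Moreover,
${\cal F}_{N,M}(p^*,q^*;\bar z)=\chi\cdot{\cal F}_{M,N}(p,q;z)$.
\end{prop}

\begin{proof}
The symmetry is visible in (\ref{F}), and ${\cal F}_{M,0}=1$ by (\ref{spec}). If
$p_n=q_1+h$, then $\rho_n=0$, and in every other $\rho_j$ the factors containing
$p_n$ cancel those containing $q_1$. This gives (\ref{res0}).

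Next, $T_k\rho_j=-(q_k-\xi_j)(q_k-\xi'_j)\rho_j$. So $T_k$ multiplies a term of
(\ref{spec}) by the value at $v=q_k$ of
$$
(-1)^N\prod_{j \in J}(v-\xi_j)(v-\xi'_j)
=(-1)^N\bigl(v^{2N}-([\xi]+[\xi'])v^{2N-1}+\cdots\bigr).
$$
The term has degree $[\xi]+[\xi']+N\lambda$, and (\ref{diff}) follows by taking the
divided difference.

Finally, the substitution $(p,q,z) \mapsto (p^*,q^*,\bar z)$ interchanges the roles
of $(J,\mu)$ and $(J^c,\nu)$ and leaves (\ref{S}) unchanged. It replaces
$(1-\bar z)^{Mh-\sigma}$ by $(1-z)^{\sigma-Mh}$. It multiplies the other factors in
(\ref{F}) by $|z|^{-2[p]}\prod_{c,k}A(p_c-q_k)$.
\end{proof}

\section{The Fishnet Diagrams in Arbitrary Dimension} \label{main-section}

We now compare the integral with the series.

\begin{thm} \label{main-thm}
For all $D \ge 3$, $M,N \ge 0$ and $0<|z|<1$,
$$
I_{M,N}(p,q;z)=|z|^{-2(p_{M+1}+\dots+p_n)}
\prod_{(c,k) \in {\cal V}}A(p_c-q_k)\cdot{\cal F}_{M,N}(p,q;z)
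$$
as meromorphic functions of $(p,q)$, where ${\cal F}_{M,N}$ is given by
(\ref{S})--(\ref{F}). In particular, the right hand side is regular at homogeneous
weights, and its value there is the convergent fishnet integral.
\end{thm}

\begin{proof}
We show that $E=\Phi_{M,N}-{\cal F}_{M,N}$ vanishes, by induction on $M+N$. For
$N=0$ both terms equal $1$. Since $\Phi_{M,N}$ is invariant under
$z \mapsto \bar z$, Lemma \ref{reflection} and Proposition \ref{series} show that
the statements for $(M,N)$ and $(N,M)$ are equivalent. So we may assume that
$M \ge N \ge 1$ and that the statement holds for $(M-1,N)$.

By Proposition \ref{difference}, $E$ is holomorphic where all $\re(p_c-q_k)>0$ and
the $p_c$ have distinct imaginary parts. By (\ref{res0}), symmetry and the
induction hypothesis, it vanishes on each hyperplane $q_1=p_c-h$. If $E$ vanishes
on $q_1=p_c-h-m$, then so do $\deg E$ and all $T_kE$ with $k \ne 1$. By
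(\ref{diff}), so does $T_1E$. Therefore
\begin{equation} \label{zeros}
E=0 \qquad \text{for} \quad q_1 \in p_c-h-\BB N, \quad c=1,\dots,n.
\end{equation}

Fix all parameters except $q_1$ near a homogeneous point, with the imaginary parts
of the $p_c$ distinct, and consider
$$
f(q_1)=E\cdot\prod_{c>M}A(p_c-q_1), \qquad \re q_1 \le 0.
$$
The product has simple poles at the points (\ref{zeros}) with $c>M$, and no other
poles. So $f$ is holomorphic. As $M \ge 1$, it still vanishes on $p_1-h-\BB N$.

The part of $f$ coming from $\Phi_{M,N}$ is a constant multiple of $I_{M,N}$. It
is bounded on the imaginary axis by absolute convergence, and it satisfies the
estimate of Lemma \ref{continuation}. The part coming from ${\cal F}_{M,N}$ is a
linear combination of the functions
$$
\frac{\prod_{c>M}A(p_c-q_1)}{\prod_{j \in J}A(p_j-q_1)}\cdot
(1-\bar z)^{Mh-\sigma}{\cal S}_J.
$$
The numerator and denominator of the quotient have $N$ factors each. By the
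reflection and Stirling formulas, it grows at most polynomially away from its
poles. In (\ref{S}) we bound each Pochhammer symbol $(\,\cdot\,)_m$ containing
$q_1$ by $(|q_1|+C)_m$, and obtain
$|{\cal S}_J| \le C(1-2|z|)^{-n(|q_1|+C)}$ for $|z|<1/2$. Hence, for small $|z|$,
this part is $O(e^{|q_1|})$ away from its poles.

The excluded discs around the poles can be taken disjoint. By the maximum
principle, $f$ has exponential type in the whole half-plane. Theorem \ref{Carlson}
gives $f=0$. Thus $E=0$ for an open set of parameters and small $z$, and
everywhere by analytic continuation.
\end{proof}

The region $|z|>1$ is reduced to $|z|<1$ by turning the lattice upside down, which
interchanges $x$ and $y$.

\section{Even Dimensions and the Ladder Integrals} \label{even-section}

In this section $\lambda$ is a positive integer. Then
$g(s)=(s+1)\cdots(s+\lambda-1)/(\lambda-1)!$ and $g(-s-\lambda)=\pm g(s)$. Hence
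$R(\eta)$ is a symmetric polynomial in the $2N$ variables $\xi,\xi'$. Let $s_{ij}$
denote the interchange of $\xi_i$ and $\xi'_j$.

\subsection{The Polynomial $\psi$}

\begin{lem} \label{psi}
There is a unique $\psi(\xi,\xi';t) \in \BB Q(t)[\xi,\xi']$ whose homogeneous part
of highest degree is $\prod_{i,j=1}^N(\xi_i-\xi'_j)^{\lambda-1}$ and which satisfies
\begin{equation} \label{BA}
\psi=t^e\,s_{ij}\psi \quad \text{on the hyperplane } \xi_i-\xi'_j=e
\end{equation}
for all $i,j$ and $e=1,\dots,\lambda-1$. It is symmetric in $\xi$ and in $\xi'$, and
\begin{equation} \label{K}
\psi=\Gamma(\lambda)^{N^2}(1-t)^{N\lambda}K, \qquad
K=\sum_{d \in \BB N^N}t^{[d]}\,R(\xi'+\lambda+d).
\end{equation}
\end{lem}

\begin{proof}
The uniqueness argument is the usual one for Baker--Akhiezer functions \cite{CV}.
Let $f \ne 0$ be a polynomial over $\BB Q((t))$ satisfying (\ref{BA}). Write
$f=\sum_kf_ku^k$, where $u=\xi_i-\xi'_j$ and the $f_k$ depend on $\xi_i+\xi'_j$ and
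the other variables. Then $\sum_kf_k(e^k-t^e(-e)^k)=0$ for $1 \le e<\lambda$. The
square matrix of the coefficients with $0 \le k<\lambda-1$ is invertible, being a
Vandermonde matrix at $t=0$. So these $f_k$ are linear combinations of the $f_k$
with $k \ge \lambda-1$. It follows that the top part of $f$ is divisible by
$u^{\lambda-1}$. Thus $f$ has degree at least $(\lambda-1)N^2$, which proves
uniqueness. The conditions on $\psi$ are linear with coefficients in $\BB Q(t)$, so
it remains to check them for the series (\ref{K}).

The coefficient of each power of $t$ in $K$ is symmetric in $\xi$ and in $\xi'$. It
can have only simple poles, on hyperplanes $\xi'_i-\xi'_j=e \in \BB N$. A term is
singular there only if $0<|e+d_i-d_j|<\lambda$. If $d_j \ge e$, replacing
$(d_i,d_j)$ by $(d_j-e,d_i+e)$ interchanges $\eta_i$ and $\eta_j$. The two residues
cancel, because $g(s)g(-s)$ is even. If $d_j<e$, then $-\lambda<d_j-e<0$, and the
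factor $g(\eta_j-\xi'_i-\lambda)$ vanishes. So the coefficients are polynomials.

For large generic $(\xi,\xi')$, the term with index $d$ is asymptotic to
$$
t^{[d]}\,\Gamma(\lambda)^{-N^2}\prod_jg(d_j)\prod_{i,j}(\xi_i-\xi'_j)^{\lambda-1}.
$$
As $\sum_{m \in \BB N}g(m)t^m=(1-t)^{-\lambda}$, the top part is as required.
Finally, on $\xi_j-\xi'_j=e$ the sums $K$ and $t^es_{jj}K$ differ by the terms with
$\xi'_j+\lambda \le \eta_j<\xi_j+\lambda$. For $0<e<\lambda$ these terms vanish,
since $g(\xi_j-\eta_j)=0$. By symmetry this proves (\ref{BA}).
\end{proof}

\subsection{Summation of the Series}

For a function $f$ of $z$, define
$$
{\cal D}_N[f](z)=\frac{(-1)^{\binom N2}}{N!\,(z-\bar z)^{N\lambda}}\,
\Delta(\theta,\bar\theta)\,\psi(\theta,\bar\theta;t)\prod_{j=1}^Nf(z_j)
\bigg|_{z_1=\dots=z_N=z,\ t=\bar z/z}.
$$
We exclude the finitely many directions of $z$ in which a coefficient is infinite.

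\begin{thm} \label{even-thm}
Let $D=2\lambda+2 \ge 4$ be even and $0<|z|<1$.
\begin{enumerate}
\item For generic $(p,q)$ we have
$\Phi_{M,N}=|z|^{2N\lambda}\,{\cal D}_N[{\cal L}_{p,q}]$, where
$$
{\cal L}_{p,q}=-\sum_{a \ge \lambda}(z^a+\bar z^a)\sum_{s}\operatorname{Res}_s\,
|z|^{2s}\prod_{k=1}^n\frac{\Gamma(p_k-\lambda-s)\,\Gamma(s+a-q_k)}
{\Gamma(1+q_k-s)\,\Gamma(s+a+h-p_k)},
$$
$a$ is an integer and $s$ runs over $\bigcup_j(p_j-\lambda+\BB N)$.
\item If all vertical edges have weight $\lambda$ and all horizontal edges have
weight $1$, then
$$
I_{M,N}=\Gamma(\lambda)^{-N(M+N)}\,{\cal D}_N[{\cal L}_{M+N}],
$$
with ${\cal L}_n$ as in (\ref{Ln}). In particular, $I_{M,N}$ is a polynomial in
$\log z\bar z$, $\Li_k(z)$ and $\Li_k(\bar z)$ with coefficients in $\BB Q(z,\bar z)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main-thm}, $\Phi_{M,N}$ is given by (\ref{spec}), in which we may
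interchange $z$ and $\bar z$. The inner sum becomes
$z^{[\xi]+[\xi']+N\lambda}\sum_\eta R(\eta)t^{[\eta]}$. The factor
$g(\xi_j-\eta_j)$ vanishes for $\xi_j<\eta_j<\xi_j+\lambda$. So the sum over
$\eta_j$ equals the sum over $\xi'_j+\lambda+\BB N$ minus the sum over
$\xi_j+\lambda+\BB N$. Writing $s_B=\prod_{j \in B}s_{jj}$, we get
$$
\sum_\eta R(\eta)t^{[\eta]}=\sum_{B \subset J}(-1)^{|B|}
s_B\bigl(t^{[\xi']+N\lambda}K\bigr).
$$
This is an identity of formal series in $t$. By Lemma \ref{psi} it is also an
identity of rational functions, apart from a common power of $t$.

Now $s_B\Delta=(-1)^{|B|}\Delta$. Also, $\rho_j(\xi,\xi')$ is a constant multiple of
$\phi(\xi)\phi(\xi')$, where $\phi(s)=\prod_k\Gamma(s-q_k)/\Gamma(s+h-p_k)$. This
defines $\rho_j$ symmetrically for all $\xi,\xi' \in p_j-\lambda+\BB N$. Therefore
\begin{equation} \label{unfolded}
\Phi_{M,N}=(-1)^{\binom N2}\Bigl(\frac{z\bar z}{z-\bar z}\Bigr)^{N\lambda}
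\sum_{|J|=N}\sum_{\xi,\xi'}\Delta(\xi,\xi')\,\psi(\xi,\xi';t)
\prod_{j \in J}\rho_j(\xi_j,\xi'_j)\,z^{\xi_j}\bar z^{\xi'_j},
\end{equation}
summed over $\xi_j,\xi'_j \in p_j-\lambda+\BB N$ with $|\xi_j-\xi'_j| \ge \lambda$.

The last restriction may be dropped. Indeed, $\Delta$ vanishes if $\xi_j=\xi'_j$,
and by (\ref{BA}) a term with $0<|\xi_j-\xi'_j|<\lambda$ cancels its image under
$s_{jj}$. We may then replace $\sum_J$ by $1/N!$ times the sum over all
$(j_1,\dots,j_N) \in \{1,\dots,n\}^N$. The terms with $j_a=j_b$ cancel under the
interchange of $\xi_a$ and $\xi_b$, because $\rho_j$ is a product and $\Delta\psi$
is antisymmetric in $\xi$. Hence (\ref{unfolded}) equals
$|z|^{2N\lambda}{\cal D}_N[f]$ with
$f=\sum_j\sum_{\xi,\xi'}\rho_j(\xi,\xi')z^\xi\bar z^{\xi'}$. By the first
cancellation, ${\cal D}_N[f]$ does not change if we add to $f$ or remove from it
terms $(z^a+\bar z^a)|z|^{2s}$ with $0 \le a<\lambda$, or their derivatives in $s$.
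For $a=\xi-\xi' \ge \lambda$, the number $-\rho_j(\xi,\xi')$ is the residue at
$s=\xi'$ of the product of Gamma functions in 1. This proves 1.

Let all $p_c \to \lambda$ and $q_k \to 0$. Write the residues as integrals over the
circles $|s-m|=1/4$, $m \in \BB N$. On these circles the product of Gamma functions
is bounded by a power of $a+m+1$, uniformly in $(p,q)$. So we may pass to the limit
termwise, together with all derivatives in $z$ and $\bar z$. The product becomes
$(-s(s+a))^{-n}$, and only $m=0$ contributes:
$$
-\operatorname{Res}_{s=0}\frac{|z|^{2s}}{(-s(s+a))^n}
=\sum_{k=0}^{n-1}\binom{n-1+k}{k}\frac{(-\log z\bar z)^{n-1-k}}{(n-1-k)!}\,a^{-n-k}.
$$
Adding the terms with $1 \le a<\lambda$, we obtain ${\cal L}_n$. Since
$|{\cal V}|=Nn$ and $A(\lambda)=1/\Gamma(\lambda)$, we have
$\Phi_{M,N}=|z|^{2N\lambda}\Gamma(\lambda)^{Nn}I_{M,N}$, and 2 follows.
\end{proof}

\begin{rem}
For $D=4$ we have $\psi=1$. Expanding the Vandermonde determinant writes the
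Basso--Dixon function as a Pfaffian:
$$
I_{M,N}=(z-\bar z)^{-N}\operatorname{Pf}
\bigl[(\theta^b\bar\theta^a-\theta^a\bar\theta^b){\cal L}_{M+N}\bigr]_{a,b=0}^{2N-1}.
$$
For $D=6$, let $c=(z+\bar z)/(z-\bar z)$ and $\Sigma=[\xi]-[\xi']$. If $N=1$, then
$\psi=\Sigma-c$, and we recover the dimensional recursion for ladders in
\cite{LS}. If $N=2$, a direct check of (\ref{BA}) gives
$$
\psi=\prod_{i,j=1}^2(\xi_i-\xi'_j-c)+\frac{c^2-1}2\,(\Sigma^2-5c\,\Sigma+7c^2-1).
$$
This evaluates all six-dimensional $M \times 2$ fishnets with the weights of
Theorem \ref{even-thm}(2).
\end{rem}

\end{document}
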